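# Phase Diagram of Competing Universalities in Kardar–Parisi–Zhang Growth Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We establish rigorously the phase diagram of two 1+1-dimensional single-step interfaces, one flat and one wedge-shaped, that share a site and are updated with probabilities $p$ and $1-p$. Saberi, Dashti-N. and Krug inferred from simulations that the common height grows at speed $\min(p,1-p)$ and is Gaussian only at $p=1/2$. We prove instead that there is a critical value $0<p_c<1/2$. The fluctuations are GOE Tracy–Widom for $p\le p_c$ and GUE Tracy–Widom for $p\ge1-p_c$. On the whole interval in between they are Brownian, the speed is strictly below $\min(p,1-p)$, and both interfaces tilt. In the Tracy–Widom phases, the faster interface fluctuates away from the crossing as a sum of two independent Tracy–Widom variables. The proofs rest on a directed polymer representation of the crossing.

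---

Growing surfaces are among the few systems far from equilibrium whose universal fluctuations can be calculated. Their standard description is the Kardar–Parisi–Zhang (KPZ) equation [1],
$$\partial_t h=\nu\nabla^2h+\tfrac{\lambda}{2}(\nabla h)^2+\eta ,$$
where $\eta$ is space-time white noise. In 1+1 dimensions the height variance grows as $t^{2/3}$, and the limit law remembers the initial geometry. A wedge leads to the Tracy–Widom (TW) law of the Gaussian unitary ensemble (GUE) [2]. A flat substrate, tilted or not, leads to that of the Gaussian orthogonal ensemble (GOE) [3,4].

Saberi, Dashti-N. and Krug [5] asked which law survives when a flat and a wedge interface are tied together at one site. From simulations and a phenomenological theory they proposed GOE statistics for $p<1/2$, GUE statistics for $p>1/2$, and speed $\min(p,1-p)$ throughout. At $p=1/2$ they observed Brownian fluctuations with no visible tilt, and they asked for a polymer representation that would explain this.

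The closest rigorous results concern a single interface. A polymer in a half-space has a pinning transition [6], with Gaussian fluctuations in the pinned phase [7] and a known critical scaling limit [8]. Basu, Sidoravicius and Sly [9] proved that any slow bond lowers the maximal current of the totally asymmetric exclusion process. The fluctuations are then Gaussian [10], and the transition is of infinite order [11]. The two-dimensional black noise property of the KPZ scaling limit [12] is related in spirit to our Proposition 3. These results do not cover the crossing, where the defect felt by one interface is itself a growing interface with unbounded memory. In this Letter we determine the phases of that model.

We consider the single-step model of [5] in continuous time on two infinite lines with a common origin. The initial heights are $[1-(-1)^x]/2$ on the flat line and $|x|$ on the wedge. A site that is lower than all its neighbors grows by 2. It does so at rate $2p$ on the flat line, at rate $2(1-p)$ on the wedge, and at rate 2 at the origin, which has four neighbors. For $0<p<1$ put
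$$q=\min(p,1-p),\qquad \rho=\frac{q}{1-q},\qquad w^2(t)=\operatorname{Var}h(0,t).$$
Let $\chi_1$ and $\chi_2$ have distribution functions $F_{\rm GOE}(2^{2/3}y)$ and $F_{\rm GUE}(y)$.

**Theorem 1.** *The speed $v_\infty=\lim h(0,t)/t$ exists in probability, and there is $p_c\in[0.01,\,1/2)$ with the following properties.*

*(i) If $q\le p_c$, then $v_\infty=q$ and*
$$\frac{qt-h(0,t)}{(qt)^{1/3}}\Rightarrow\chi,\qquad \frac{w^2(t)}{(qt)^{2/3}}\to\operatorname{Var}\chi ,$$
*where $\chi=\chi_1$ for $p\le p_c$ and $\chi=\chi_2$ for $p\ge1-p_c$.*

*(ii) If $p_c<p<1-p_c$, then $0<v_\infty<q$. There is $\sigma>0$ such that $w^2(t)/t\to\sigma^2$ and the process $\tau\mapsto[h(0,\tau t)-v_\infty\tau t]/(\sigma\sqrt t)$ converges in law to standard Brownian motion.*

The dominance of the slower geometry found in [5] therefore holds up to and including the two critical points, and it fails between them. Our second result describes the interfaces away from the crossing.

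**Theorem 2.** *Let $h$ be the interface updated with probability $p_*\in\{p,1-p\}$, and suppose $v_\infty<p_*$. Put $u=\sqrt{1-v_\infty/p_*}$ and $x=\lfloor2p_*u\zeta t\rfloor$, with $0<\zeta<1/2$ fixed. In case (i),*
$$\frac{qt+ux-h(x,t)}{(qt)^{1/3}}\Rightarrow(1-\zeta)^{1/3}\chi+(\rho\zeta)^{1/3}\chi_1',$$
*where $\chi_1'$ is a copy of $\chi_1$ independent of $\chi$. In case (ii), $[h(x,t)-v_\infty t-ux]/\sqrt t$ converges to a centered Gaussian of variance $(1-\zeta)\sigma^2$.*

In case (i) this applies to the faster interface. In case (ii) it applies to both, so both have a nonzero tilt $u$, even at $p=1/2$.

We begin with the polymer representation. Take two copies of the lattice $\{(x,n):x+n\text{ even}\}$ and identify their columns $x=0$. We call the copies the *slow* and the *fast plane*, the second coordinate the *level*, and the common column the *spine*. Its points are $\mathbf o_n=(0,n)$, with $n$ even. Paths make steps $(x,n)\to(x\pm1,n+1)$ and may change plane at the spine. Given independent exponential variables $e$ of mean one, assign the weights
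$$\omega=e\ \text{ (slow plane)},\qquad \omega=\rho e\ \text{ (fast plane)},\qquad \omega=qe\ \text{ (spine)}.$$
Let $X(\mathbf a,\mathbf b)$ be the largest weight of a path from $\mathbf a$ to $\mathbf b$, omitting the first vertex, and write $X(i,j)=X(\mathbf o_i,\mathbf o_j)$. Concatenation of paths shows that $X$ is superadditive.

Let $G(x,n)/2q$ be the time at which site $x$ reaches height $n+2$. The growth rule says that $G$ equals $\omega$ plus the maximum of $G$ over the two or four preceding vertices. Iterating gives
$$G(\mathbf b)=\max_{\mathbf a}\,[\omega(\mathbf a)+X(\mathbf a,\mathbf b)],\qquad h(x,t)\ge n+2\iff G(x,n)\le2qt, \tag{1}$$
where $\mathbf a$ runs over level 0 of the plane of the flat interface.

By superadditivity,
$$\mu(q)=\lim_n\frac{\mathbb EX(0,n)}n=\sup_n\frac{\mathbb EX(0,n)}n \tag{2}$$
exists. It is finite because there are at most $4^n$ paths. Comparing weights gives $\mu(q')\le\mu(q)\le(\rho/\rho')\mu(q')$ for $q'<q$, so $\mu$ is continuous and nondecreasing.

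We compare $X$ with the homogeneous passage time $T$, defined in the slow plane alone with the weights $e$ everywhere, including the spine. Optimal paths for $T$ are called *geodesics*. At *scale* $n$, the coordinates $(x,s)$ denote a lattice point nearest to $(2n^{2/3}x,\,ns)$. The *rescaled weight* of a path is its weight minus twice its length, divided by $2n^{1/3}$. This defines $T_n$ and $X_n$.

We use the following known facts about $T$. Here and below $n$ is large, and the constants $c,C>0$ may depend on fixed parameters.

**(a)** For $|x|\le(1-\delta)n$, the probability that $|T(\mathbf o_0,(x,n))-n-\sqrt{n^2-x^2}|>yn^{1/3}$ is at most $Ce^{-cy}$ [13; 14, Thm. 4.1]. For larger $|x|$ we bound $T$ from above by raising the endpoint by $2\delta n$, which changes the leading term by $O(\sqrt\delta\,n)$.

**(b)** Take a rectangle of width $Rn^{2/3}$ and height $Rn$. With probability at least $1-Ce^{-cy}$, any two of its points whose levels differ by $\Delta\ge n/R$ are joined inside the rectangle by a path of weight at least $2\Delta-yn^{1/3}$ [14, Thm. 4.2(iii)].

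**(c)** $T_n(x,s;y,s')$ converges in law, locally uniformly on $\{s<s'\}$, to a continuous field $\mathcal L$, the directed landscape [15]. Almost surely, $\mathcal L(x,s;y,s+\eta)+(x-y)^2/\eta\to0$ locally uniformly as $\eta\downarrow0$ [16, Cor. 10.7]. The variables $\mathcal L(0,0;0,1)$ and $\sup_x\mathcal L(x,0;0,1)$ have the laws of $\chi_2$ and $\chi_1$ [2,17].

**(d)** The geodesic of $\mathcal L$ between fixed points is almost surely unique [16]. Geodesics with endpoints in a compact subset of $\{s<s'\}$ form a compact family. A convergent sequence of geodesics with rational endpoints eventually agrees with its limit at each interior time [18, Lemmas 3.1 and 3.3].

**(e)** Let $f_0$ be an independent two-sided random walk on level 0, whose steps are differences of two independent exponentials of mean 2. Then for each $k$ the increments of $f_k(y)=\max_x[f_0(x)+T((x,0),(y,k))]$ have the same law as those of $f_0$ [19].

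**(f)** Let $0\le u<1$. The passage time from a line of slope $u$ to a point $k$ levels above it, minus $2k/(1-u^2)$ and divided by $2k^{1/3}(1-u^2)^{-2/3}$, converges in law to $\chi_1$ [4, Thm. 2.1].

Apply (b) to rectangles on either side of the spine, and join points on opposite sides through a spine point. This gives
$$\mathbb P\big(\inf X_n(x,s;y,s')<-K\big)\le Ce^{-cK}, \tag{3}$$
where the infimum is over points of the slow plane with all coordinates in $[-R,R]$ and $s'-s\ge1/R$. In particular $\mu\ge2$. The TW phases will correspond to $\mu=2$, and we first show that this case occurs. The argument is a differential inequality in the manner of Aizenman and Grimmett [20].

**Lemma 1.** *If $q\le0.01$, then $\mu=2$.*

*Proof.* Give the spine the weights $\theta e$, and put $\varphi(\theta,\rho)=\mathbb EX(0,n)$. Let $\gamma$ be the optimal path. The event $\mathbf o_k\in\gamma$ is increasing in $e(\mathbf o_k)$, so
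$$\partial_\theta\varphi\ge\sum_{k>0}\mathbb P(\mathbf o_k\in\gamma),\qquad \partial_\rho\varphi=\sum_\pi\mathbb E[W_\pi;\,\pi\subset\gamma].$$
Here $\pi$ runs over excursions from the spine into the fast plane, and $W_\pi$ is the sum of $e$ over the interior of $\pi$.

Fix an excursion $\pi$ from $\mathbf o_i$ to $\mathbf o_{i+2m}$. Put $I=\{\mathbf o_{i+2},\dots,\mathbf o_{i+2m}\}$ and $\kappa=\rho/\theta$. Condition on all weights except those in $I$ and in the interior of $\pi$. With the excepted weights set to zero, let $D$ be the best weight of a path avoiding $I$ minus the best weight of a path containing $\pi$. We allow $D=-\infty$.

If $\theta e(\mathbf o_{i+2m})>D$, then $\gamma$ meets $I$. So the conditional probability that $\gamma$ meets $I$ is at least $\exp(-D_+/\theta)$.

If $\pi\subset\gamma$, then $\theta e(\mathbf o_{i+2m})\ge D-\rho W_\pi$. Also, the other $m-1$ variables $e$ in $I$ sum to at most $\kappa W_\pi$, since otherwise a path along the spine would beat $\pi$. Given $W_\pi$, these two events are independent, with probabilities at most $\exp(\kappa W_\pi-D_+/\theta)$ and $(\kappa W_\pi)^{m-1}/(m-1)!$. As $W_\pi$ is a Gamma$(2m-1)$ variable,
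$$\mathbb E[W_\pi;\,\pi\subset\gamma]\le\frac{(3m-2)\binom{3m-3}{m-1}\kappa^{m-1}}{(1-\kappa)^{3m-1}}\;\mathbb P(\gamma\text{ meets }I).$$

The binomial coefficient is at most $(27/4)^{m-1}$. There are at most $2\cdot4^{m-1}/m$ excursions with given $i$ and $m$, and each spine point lies in at most $m$ sets $I$ of size $m$. With $y=27\kappa/(1-\kappa)^3$, it follows that
$$\partial_\rho\varphi\le\frac{2}{(1-\kappa)^2}\sum_{m\ge1}(3m-2)y^{m-1}\,\partial_\theta\varphi=\frac{2(1+2y)}{(1-\kappa)^2(1-y)^2}\,\partial_\theta\varphi .$$

On the segment from $(\theta,\rho)=(2/3,1/99)$ to $(1,0)$ we have $\kappa\le1/66$ and $y<1/2$, so the last factor is below 17. Since $17/99<1/3$, the function $\varphi$ increases along this segment. Hence $\varphi(q,\rho)\le\varphi(2/3,1/99)\le\varphi(1,0)=\mathbb ET(\mathbf o_0,\mathbf o_n)\le2n$. ∎

We also need a uniform form of (a).

**Lemma 2.** *Fix $R$. With probability at least $1-Ce^{-cK}$,*
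$$T_n(x,s;y,s')\le K+|x|^{1/10}-c_0(x-y)^2 \tag{4}$$
*for all $x,y$ and all $-R\le s\le s'\le R$, where $c_0=c_0(R)>0$.*

*Proof.* For $x\in[k,k+1]$ and $y\in[l,l+1]$, superadditivity bounds the left side by
$$T_n(k,-3R;l,3R)-T_n(k,-3R;x,s)-T_n(y,s';l,3R).$$
Whenever a path from $(x,s)$ to $(y,s')$ exists, the first term has a direction covered by (a). By (a) and (b), the supremum of this expression for given $k,l$ is at most $-(k-l)^2/6R$ plus a variable with an exponential tail. Take a union bound over $k,l\in\mathbb Z$. ∎

The main step is to show that a crossing which does not change the speed has no effect on the KPZ scale. Let $\Omega=\{(x,s;y,s'):x,y>0,\ s<s'\}$, regarded as a set of pairs in the slow plane.

**Proposition 3.** *If $\mu=2$, then $X_n-T_n\to0$ in probability, locally uniformly on $\Omega$ and on its mirror image. Moreover,*
$$X(0,n)-T(\mathbf o_0,\mathbf o_n)=o_{\mathbb P}(n^{1/3}). \tag{5}$$

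The idea is as follows. If $X$ and $T$ differed on infinitely many scales, a long geodesic could be improved on each of them, and the total gain would contradict (2). Summing gains over scales, and averaging over the position of the defect, are ideas from [9]. Here the perturbation has no definite sign, so we first pass to a limit. We assume $\mu=2$ until the proposition is proved.

**Lemma 4.** *The variable $U_n=\max_{0\le i\le j\le n}[X(i,j)-2(j-i)]$ satisfies $\mathbb P(U_n>yn^{1/3})\le Cy^{-3}$.*

*Proof.* We have $X(i,j)\le X(-n,2n)-X(-n,i)-X(j,2n)$. So (2) and (3) give $\mathbb EU_n\le Cn^{1/3}$. Let $\alpha>0$ be the probability in question, and put $m=\lceil1/\alpha\rceil$. The variable $U_{mn}$ dominates the maximum of $m$ independent copies of $U_n$. Hence $yn^{1/3}/2\le\mathbb EU_{mn}\le C(mn)^{1/3}$. ∎

**Lemma 5.** *Every subsequence of $(T_n,X_n|_\Omega)$ has a further subsequence that converges in law, locally uniformly, to a continuous pair $(\mathcal L,\mathcal L')$. Every such limit has two properties.*

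*(A) Almost surely, for each compact subset of $\{(x,s):x>0\}$ there is $\eta>0$ such that $\mathcal L'=\mathcal L$ on all pairs from this subset with time difference at most $\eta$ and $\mathcal L\ge-1$.*

*(B) For fixed $s<s'$, the probability that $\mathcal L'(x,s;x,s')=\mathcal L(x,s;x,s')$ tends to one as $x\to\infty$.*

*Proof.* Fix a compact set $\mathcal K$ of points with $x>3\delta$, and a large box around it. Each claim below holds with probability arbitrarily close to one, when we take $K$ large, then $\eta$ small, then $n$ large.

Split a path at its first and last visits to the spine. Lemmas 2 and 4 show that all paths between points of the box have rescaled weight at most $K$, for both $\omega$ and $e$. By (3), $X_n\ge-K$ on any given compact subset of $\Omega$.

Next, $T_n(x,s;y,s')\le-3K-2$ in the box whenever $|x-y|\ge\delta$ and $s'-s\le\eta$. This follows from (c), because the left side is at most
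$$T_n(x,s-\eta;y,s'+\eta)-T_n(x,s-\eta;x,s)-T_n(y,s';y,s'+\eta).$$
Splitting a path at its first displacement by $\delta$, we conclude:

(∗) A path from $\mathcal K$ to the box with rescaled weight at least $-2K-1$ stays within $\delta$ of its starting position during the first $\eta$ units of time.

Let $\mathbf w$ be the point reached after time $\eta/2$ by the $X$-optimal path from $\mathbf a$ to $\mathbf b$. By (∗), $X_n(\mathbf a,\mathbf b)\le T_n(\mathbf a,\mathbf w)+X_n(\mathbf w,\mathbf b)$, and so $T_n(\mathbf a,\mathbf w)\ge-2K$. For $\mathbf a'$ close to $\mathbf a$, (c) gives $T_n(\mathbf a',\mathbf w)\ge-2K-1$. The geodesic from $\mathbf a'$ to $\mathbf w$ therefore avoids the spine, and
$$X_n(\mathbf a',\mathbf b)-X_n(\mathbf a,\mathbf b)\ge T_n(\mathbf a',\mathbf w)-T_n(\mathbf a,\mathbf w).$$
The same argument applies with $\mathbf a,\mathbf a'$ exchanged, and at the other endpoint. So $X_n$ inherits asymptotic equicontinuity from $T_n$, which gives the subsequential limits.

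Suppose a pair in $\mathcal K$ has time difference at most $\eta$ and $T_n\ge-2$. By (∗) its geodesic avoids the spine, so $X_n\ge T_n$. Then the $X$-optimal path avoids the spine too, and $X_n=T_n$. This proves (A).

Finally, a path from $(x,s)$ to $(x,s')$ through the spine has rescaled weight at most $3K+x^{1/10}-2c_0x^2$, by Lemmas 2 and 4. The law of $T_n(x,s;x,s')$ does not depend on $x$. This proves (B). ∎

To find a prescribed configuration along a long geodesic, we need the profiles entering from its past and its future to have peaks at prescribed places. Related descriptions of a geodesic's surroundings appear in [14,18].

**Lemma 6.** *Let $f,g$ be independent walks as in (e), with space and height rescaled at scale $n$. Fix $x_0$, $y_0$ and $c_0>0$. There is $K_1$ with the following property. For every $H>0$ and all large $m$ and $n$, with probability at least $c_H/m$,*
$$f(x)+g(y)-f(x_0)-g(y_0)\le K_1-|x|^{1/10}+c_0(x-y)^2-H\min(1,|x-x_0|+|y-y_0|) \tag{6}$$
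*for all $|x|,|y|\le m$. The constant $c_H>0$ does not depend on $m$ or $n$.*

*Proof.* Consider first one-sided walks started at zero, and put $S=f+g$. We use the ballot estimates for centered walks of finite variance [21]. In rescaled units, the probability that $S<y$ on $[0,m]$ is at most $C(1+y)/\sqrt m$ for $y\ge0$, and at least $c/\sqrt m$ for $y=1$.

Let $E$ be the event that $S<1$ on $[0,4m]$. The Markov property gives two bounds.

- For $2^i\le m$, the probability that $E$ holds and $S(x)>-x^{1/4}$ somewhere in $[2^i,2^{i+1}]$ is at most $C2^{-i/2}2^{i/4}/\sqrt m$. To see this, stop at the first such $x$.
- For $j\le m$, the probability that $E$ holds and $g$ oscillates by more than $K+j^{1/10}$ on $[j,j+1]$ is at most $C\sqrt{j+1}\,e^{-c(K+j^{1/10})}/\sqrt m$. Here stop at $j+1$ and use the Cauchy–Schwarz inequality.

Sum over $i\ge i_0$ and $j\ge0$, with $i_0$ and then $K$ large. With probability at least $c/\sqrt m$, we find that $S(x)\le K-x^{1/4}$ on $[0,m]$ and that all the oscillation bounds hold.

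Put $R=\max(|x_0|,|y_0|)+1$. Impose the event just described on the increments to the right of $R$, and its reflection on those to the left of $-R$. On $[-R,R]$, require $f(x)-f(x_0)$ and $g(y)-g(y_0)$ to be within 1 of $-H|x-x_0|$ and $-H|y-y_0|$. By Donsker's theorem this requirement has probability bounded below. The three events are independent, so together they have probability at least $c_H/m$.

The increments inside $[-R,R]$ produce the last term of (6). Those outside contribute at most
$$C-|x|^{1/4}+C(1+|x-y|)\big(1+|x|+|x-y|\big)^{1/10}.$$
Since $2/10<1/4$, this is bounded by the other terms of (6), with $K_1$ independent of $H$. ∎

**Lemma 7.** *Let $(\mathcal L,\mathcal L')$ be a limit as in Lemma 5. Fix $(\mathbf a,\mathbf b)\in\Omega$ and an intermediate time $r$. Let $\mathbf w$ be the point at time $r$ on the $\mathcal L$-geodesic from $\mathbf a$ to $\mathbf b$. Almost surely, if $\mathbf w$ lies in $\{x>0\}$, then*
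$$\mathcal L'(\mathbf a,\mathbf b)=\mathcal L'(\mathbf a,\mathbf w)+\mathcal L'(\mathbf w,\mathbf b).$$

*Proof.* The inequality $\ge$ always holds. Suppose that it is strict with positive probability, and write $\mathbf a=(x_0,s)$ and $\mathbf b=(y_0,s')$.

A *block* of scale $n$ is a vertical translate of the slab between levels $ns$ and $ns'$. It has three *marked* levels, corresponding to $s,r,s'$ and rounded to even integers. If a path meets them at $\mathbf a',\mathbf w',\mathbf b'$, its *gain* in the block is
$$X(\mathbf a',\mathbf b')-X(\mathbf a',\mathbf w')-X(\mathbf w',\mathbf b')\ge0 .$$
The point $\mathbf w$ is the unique maximizer of $\mathcal L(\mathbf a,\cdot)+\mathcal L(\cdot,\mathbf b)$ at time $r$, and (4) keeps the discrete maximizers bounded. So there are $\varepsilon,\delta\in(0,1)$ and $K$ such that, for infinitely many $n$, the following event $A$ has probability at least $\varepsilon$:

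- every geodesic across the block with endpoints within $\delta$ of $x_0$ and $y_0$ has gain at least $\varepsilon n^{1/3}$;
- (4) holds across the block, and $T_n(\mathbf a,\mathbf b)\ge-K$.

The event $A$ depends only on the weights in the block, excluding its bottom level. Fix $H>(K_1+2K+1)/\delta$.

*Step 1: a long geodesic.* Let $N$ be even, and put $W=MN^{2/3}$. In this step positions are unscaled. Take $f_k$ as in (e). Likewise start an independent walk $\tilde g_{N+1}$ on level $N+1$ and run it downward:
$$g_k(x)=\max_\pm\tilde g_{k+1}(x\pm1),\qquad \tilde g_k(x)=e(x,k)+g_k(x).$$
By (e), each $\tilde g_k$ is again such a walk. For $k\le k'$, the profile $f_k$, the weights on levels $(k,k']$ and the profile $g_{k'}$ are independent.

Define the *value* of a path from level 0 to level $N$ as its $e$-weight plus $f_0$ and $g_N$ at its endpoints. Distinct paths have distinct values almost surely. Let $\Gamma$ be the best path confined to $[-W,W]$. Let $\Gamma^k$ be the best path that is required to lie in $[-W,W]$ only at level $k$. Call $k$ *safe* if $\Gamma^k$ stays in $[-W,W]$. In that case $\Gamma=\Gamma^k$, and this path is a geodesic.

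We claim that an even level $k$ is safe with probability tending to one, uniformly in $k$, as $N\to\infty$ and then $M\to\infty$. At level $k$, the path $\Gamma^k$ is at the maximizer of $f_k+g_k$ on $[-W,W]$. By Donsker's theorem, this maximizer lies between the points $\pm(W-\sqrt M N^{2/3})$ with high probability.

The best path through either of these two points has displacement $O_{\mathbb P}(N^{2/3})$. Indeed, at scale $N$ the walks $f_0$ and $g_N$ grow at most linearly away from that point. By (4), a displacement costs a quadratic amount, whereas (a) bounds from below the value obtained with endpoints vertically above and below the point. Best paths do not cross, so $\Gamma^k$ lies between these two paths. This proves the claim.

If no level is safe, replace $\Gamma$ by the geodesic from $\mathbf o_0$ to $\mathbf o_N$. In either case, extend $\Gamma$ by geodesics to a path from $\mathbf o_{-N}$ to $\mathbf o_{2N}$. By (b), its $e$-weight satisfies
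$$6N-C_MN^{1/3}\le\mathbb E\,e(\Gamma)\le6N. \tag{7}$$

*Step 2: the gain in one block.* For even $z$ with $|z|\le W/2$, let $X^z$ be the model with the spine and the fast plane moved to column $z$. The path $\Gamma$ does not depend on $z$. Let $\Delta^z(B)$ be its gain for $X^z$ in a block $B$. Suppose that $B$ has one of the above scales $n$, lies between levels $k<k'$ in $[0,N]$, and has $k'-k\le W/2$.

Call $z$ *good* if the translates by $z$ of both $A$ and (6) hold. Here (6) is applied to $f_k$ and $\tilde g_{k'+1}$, with $m=W/n^{2/3}$. Passing from $\tilde g_{k'+1}$ to $g_{k'}$ shifts $y$ by one lattice step. By independence, each $z$ is good with probability at least $\varepsilon c_Hn^{2/3}/W$.

For good $z$, add (4) and (6). By the choice of $H$, the path $\Gamma^k$ enters and leaves $B$ within $\delta$ of the translates of $x_0$ and $y_0$. The number of good $z$ is therefore never more than $Cn^{2/3}$. Its mean is at least $cn^{2/3}$, and neither constant depends on $M$, $N$ or $n$.

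Fix $M$ so large that $k$ is unsafe with probability below $c/2C$. When $k$ is safe, each good $z$ gives $\Delta^z(B)\ge\varepsilon n^{1/3}$. Thus
$$\sum_z\mathbb E\Delta^z(B)\ge c_1n, \tag{8}$$
with $c_1>0$ independent of $n$ and $N$.

*Step 3: the sum over scales.* Choose $J$ of our scales $n_1<\dots<n_J$ with large successive ratios, and then take $N$ large. For each scale, fill $[0,N]$ with consecutive blocks. Discard a block if its interior contains a marked level of a larger scale. At least $cN/n_j$ blocks of scale $n_j$ remain.

If two remaining blocks overlap, the smaller one lies between consecutive marked levels of the larger. Superadditivity and induction over the scales therefore give
$$X^z(\mathbf o_{-N},\mathbf o_{2N})\ge e(\Gamma)-e(\Gamma\cap\text{column }z)+\sum_B\Delta^z(B).$$
The sequence $\mathbb EX^z(\mathbf o_0,\mathbf o_m)$ is superadditive and at most $\mathbb EX(0,m+2|z|)$. Hence the left side has mean at most $6N$. Sum over $z$ and use (7) and (8):
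$$c\,c_1JN\le W\,C_MN^{1/3}+6N=(MC_M+6)N.$$
This is false for large $J$. ∎

*Proof of Proposition 3.* Take a subsequential limit and put $\mathcal D=\mathcal L'-\mathcal L$. Fix a rational point $\mathbf a$ with $x>0$, a later rational time $s'$, and a compact interval $I\subset(0,\infty)$. For rational $y\in I$, let $\mathbf w_y$ be the point at time $r$ on the geodesic from $\mathbf a$ to $(y,s')$.

By the compactness in (d), $\mathbf w_y\to(y,s')$ uniformly in $y$ as $r\uparrow s'$. Thus $\mathcal L(\mathbf w_y;y,s')=\mathcal L(\mathbf a;y,s')-\mathcal L(\mathbf a,\mathbf w_y)$ tends to zero uniformly. For rational $r$ close to $s'$, property (A) and Lemma 7 now give
$$\mathcal D(\mathbf a;y,s')=\mathcal D(\mathbf a,\mathbf w_y).$$

There are only finitely many distinct points $\mathbf w_y$, since otherwise a convergent subsequence of geodesics would contradict (d). So the continuous function $y\mapsto\mathcal D(\mathbf a;y,s')$ takes finitely many values on a dense subset of $I$, and it is constant. The same argument at the other endpoint shows that $\mathcal D$ does not depend on $x$. Property (B) then gives $\mathcal D=0$. The mirror image follows by symmetry.

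For (5), put $\mathbf a_\pm=(\delta^{2/3},\pm\delta)$ and $\mathbf b_\pm=(\delta^{2/3},1\pm\delta)$. By (3) at scale $\delta n$, with probability close to one for small $\delta$,
$$X_n(\mathbf a_+,\mathbf b_-)-2\delta^{1/4}\le X_n(0,0;0,1)\le X_n(\mathbf a_-,\mathbf b_+)+2\delta^{1/4}. \tag{9}$$
Let $n\to\infty$ and then $\delta\to0$, and use the continuity of $\mathcal L$. ∎

We can now locate the phases. Suppose that $\mu(1/2)=2$. At $q=1/2$ we have $\rho=1$. By (b), with probability at least $1/2$ one side of the fast plane contains a path from $\mathbf o_0$ to $\mathbf o_n$ of rescaled weight at least $-K$, not counting the spine. This event is independent of $T$. Since $\chi_2$ has full support, the probability that $T_n(0,0;0,1)<-K-1$ is bounded below. Together these events contradict (5). Hence $\mu(1/2)>2$. By Lemma 1 and the continuity and monotonicity of $\mu$,
$$p_c:=\max\{q:\mu(q)=2\}\in[0.01,\,1/2),$$
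and $\mu=2$ exactly when $q\le p_c$.

Next we account for the flat initial condition. Let $G^0$ be the homogeneous passage time from level 0, computed with the variables $e$ in the plane of the flat interface. The weights $\omega$ in that plane are at most $(q/p)e$. Splitting paths at their first visit to the spine gives
$$X(0,n)\le G(\mathbf o_n)\le\max_{j\le n}\big[(q/p)G^0(\mathbf o_j)+X(j,n)\big]\le X(0,n)+Z, \tag{10}$$
where $Z=\sup_j[(q/p)G^0(\mathbf o_j)-X(0,j)]$.

The variable $X(0,j)$ dominates a sum of $\lfloor j/m\rfloor$ independent nonnegative copies of $X(0,m)$. Taking $m$ large, we get
$$\mathbb P\big(X(0,j)<(\mu-\varepsilon)j\big)\le Ce^{-cj}. \tag{11}$$
Suppose that $\mu>2q/p$. By (11) and Lemma 2, the $j$th term in $Z$ is positive with probability at most $Ce^{-cj^{2/3}}$. So $Z$ has all moments. This covers every $p>p_c$.

*Proof of Theorem 1(i).* We first show that $[G(\mathbf o_n)-2n]/2n^{1/3}\Rightarrow\chi$. For $p\ge1-p_c$ this follows from (5) and (10).

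Let $p\le p_c$. Restrict (1) to a finite set $F$ of nonzero rescaled starting positions, and treat the upper endpoint as in (9). By Proposition 3, every limit law dominates that of $\max_{x\in F}\mathcal L(x,0;0,1)$. Letting $F$ increase to a dense set shows that it dominates the law of $\chi_1$.

For the upper bound, fix $\delta$ and take $\eta$ much smaller. For $j/n\in[k\eta,(k+1)\eta]$ put $\mathbf a_k=(\eta^{2/3},(k-1)\eta)$. With probability close to one, for all $j\le n$,
$$X_n(\mathbf o_j,\mathbf o_n)\le X_n(\mathbf a_k,\mathbf b_+)+\eta^{1/4}+\delta^{1/4}\le T_n(\mathbf o_j,\mathbf b_+)+2\delta^{1/4}.$$
The first inequality uses (3) and a union bound over $k$. The second uses Proposition 3 and (c). By (10), the rescaled $G(\mathbf o_n)$ is then at most the rescaled $G^0(\mathbf b_+)$ plus $2\delta^{1/4}$. By (f), this bound converges in law to $(1+\delta)^{1/3}\chi_1+2\delta^{1/4}$. Let $\delta\to0$.

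In both cases (1) turns the limit for $G$ into the stated limit for $h$. Moreover, (3), (10) and Lemmas 2 and 4 give
$$\mathbb P\big(G(\mathbf o_n)>2n+yn^{1/3}\big)\le Cy^{-3},\qquad \mathbb P\big(G(\mathbf o_n)<2n-yn^{1/3}\big)\le Ce^{-cy}.$$
By (1), $\mathbb P(|h(0,t)-qt|>yt^{1/3})\le Cy^{-3}$. The squares are thus uniformly integrable, and the variance converges. ∎

In the remaining phase the polymer is pinned to the spine. As in [7,10], Gaussian statistics come from a decomposition into nearly independent pieces. Our graph is not planar, so we find these pieces from spine points that all optimal paths must visit.

*Proof of Theorem 1(ii).* Now $\mu>2$. Let $E(i,j)$ be the best weight of a path from $\mathbf o_i$ to $\mathbf o_j$ with no spine visit in between. Call $k$ a *cut* if
$$E(i,j)<X(i,k)+X(k,j)\qquad\text{for all } i<k<j. \tag{12}$$
An optimal path between spine points on opposite sides of a cut passes through it.

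The variable $E(i,j)$ is at most the larger of the homogeneous passage times in the two planes. By (a) and the argument for (11), a given pair violates (12) with probability at most $Ce^{-c(j-i)^{2/3}}$. So only finitely many pairs do. Raising $e(\mathbf o_k)$ by a finite amount removes all these violations. A shifted exponential variable is absolutely continuous with respect to the original one, so $k$ is a cut with positive probability.

Restrict (12) to pairs with $j-i\le\sqrt m$. For points $k$ more than $2\sqrt m$ apart, the restricted conditions are independent. A union bound over the longer pairs then shows that an interval of length $m$ contains no cut with probability at most $Ce^{-cm^{1/3}}$.

For even $j$ and even $m\ge2$, put $Y_j^m=X(j-m,j)-X(j-m,j-2)$, so that $0\le Y_j^m\le X(j-m,j)$. If $[j-m,j-2]$ contains a cut, then $Y_j^{m'}=Y_j^m$ for all $m'\ge m$. Hölder's inequality gives
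$$\|Y_j^{m+2}-Y_j^m\|_6\le Cm\,e^{-cm^{1/3}}. \tag{13}$$
Hence $Y_j=\lim_mY_j^m$ is a stationary sequence. Since $X(0,n)=\sum_{0<j\le n}Y_j^j$, the bounds (10) and (13) show that $\sup_n|G(\mathbf o_n)-\sum_{0<j\le n}Y_j|$ lies in $L^6$.

A stationary function of an i.i.d. sequence obeys the functional central limit theorem if its $L^2$ distances from functions of the $m$ nearest coordinates are summable in $m$ [22, Thm. 21.1]. By (13) this applies here. So $[G(\mathbf o_{n\tau})-\mu n\tau]/\sqrt n$ converges to a Brownian motion with variance $\sigma_0^2=\lim\operatorname{Var}X(0,n)/n$.

To see that $\sigma_0>0$, apply Bessel's inequality to the orthonormal variables $e(\mathbf o_k)-1$ and integrate by parts:
$$\operatorname{Var}X(0,n)\ge\sum_{0<k<n}\Big(\mathbb E\Big[e(\mathbf o_k)\frac{\partial X(0,n)}{\partial e(\mathbf o_k)}\Big]\Big)^2\ge\sum_{0<k<n}q^2\,\mathbb E[e(\mathbf o_k);\,k\text{ is a cut}]^2\ge cn .$$
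Inverting through (1) gives the Brownian limit for $h$, with $v_\infty=2q/\mu<q$ and $\sigma^2=v_\infty\sigma_0^2/\mu^2$.

Finally, for each $m$ the differences in (13) form an $O(m)$-dependent sequence in $j$. Summing the resulting moment bounds over $m$ gives $\mathbb E|G(\mathbf o_n)-\mu n|^6\le Cn^3$. Hence $\mathbb P(|h(0,t)-v_\infty t|>y\sqrt t)\le Cy^{-3}$, and the variance converges. ∎

Away from the crossing, we compare the interface with one that grows freely at tilt $u$.

*Proof of Theorem 2.* The weights in the plane of the chosen interface have mean $\rho_*=q/p_*$, and $\mu=2\rho_*/(1-u^2)$. Put $\mathbf b=(x,n)$ with $n=v_\infty t+ux+O(\sqrt t)$. Let $T^+(j)$ be the best $e$-weight of a path in this plane from $\mathbf o_j$ to $\mathbf b$ that does not return to the spine.

A path in (1) that never meets the spine has weight at most $2\rho_*n+o_{\mathbb P}(n)$. The leading term is $2qt(1-u^2+2\zeta u^2)$, which is below $2qt$ by order $t$ because $\zeta<1/2$. The other paths contribute
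$$\max_j\,[G(\mathbf o_j)+\rho_*T^+(j)]. \tag{14}$$
We will see that (14) equals $2qt+o_{\mathbb P}(t)$, so it equals $G(\mathbf b)$ with high probability.

The deterministic counterpart of (14) is
$$\psi(j)=\mu j+\rho_*\big[n-j+\sqrt{(n-j)^2-x^2}\,\big].$$
It satisfies $\psi''\le-c/n$. Its maximum is $\mu(n-ux)$, attained at
$$j_*=n-\frac{x(1+u^2)}{2u}=(1-\zeta)v_\infty t+O(\sqrt t).$$
Put $d=n^{4/5}$ and $j_0=j_*-2d$. Outside the window $|j-j_*|\le d$, the function $\psi$ is below its maximum by at least $cn^{3/5}$. Let $Q$ be the maximum of $\mu j+\rho_*T^+(j)$ over the window. It depends only on levels above $j_*-d$, so it is independent of $G(\mathbf o_{j_0})$.

Let $G^u$ be $\rho_*$ times the homogeneous passage time, in the same plane, from the line of slope $u$ through $\mathbf o_{j_0}$. By (a) and a union bound, the following hold with high probability.

- For all $j_0<j\le n$, we have $G^u(\mathbf o_j)=\mu(j-j_0)+O((j-j_0)^{1/3}\log^2n)$.
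- A path from the line to $\mathbf b$ whose last spine visit is outside the window falls short of $\mu(n-ux-j_0)$ by at least $cn^{3/5}$.
- So does a path that misses the spine, because the optimal macroscopic starting point lies a distance of order $d$ on the other side of the spine.

By (f), $G^u(\mathbf b)=\mu(n-ux-j_0)+O_{\mathbb P}(n^{1/3})$. Its optimal path therefore leaves the spine inside the window. Since $d^{1/3}\log^2n=o(n^{1/3})$,
$$Q=\mu j_0+G^u(\mathbf b)+o_{\mathbb P}(n^{1/3}). \tag{15}$$

Put $\hat G(j)=G(\mathbf o_j)-\mu j$. Let $\beta=1/3$ in case (i) and $\beta=1/2$ in case (ii). We claim that $\max_{j\le n}\hat G(j)=O_{\mathbb P}(n^\beta)$, and that $\hat G(j)-\hat G(j_0)=o_{\mathbb P}(n^\beta)$ uniformly in the window. In case (ii) both claims follow from the Brownian limit.

In case (i), (3) gives $\max_{j\le n}\hat G(j)\le\hat G(2n)+O_{\mathbb P}(n^{1/3})$. It also gives, uniformly in the window,
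$$\hat G(j_0)-O_{\mathbb P}(d^{1/3})\le\hat G(j)\le\hat G(j_*+2d)+O_{\mathbb P}(d^{1/3}).$$
The two ends are ordered and have the same limit law on the scale $n^{1/3}$, so their difference is $o_{\mathbb P}(n^{1/3})$. This is the slow decorrelation argument of [23].

It follows that the maximum in (14) is attained in the window, and
$$G(\mathbf b)=\hat G(j_0)+Q+o_{\mathbb P}(n^\beta).$$
In case (i) we have $\mu=2$, $\rho_*=1-u^2=\rho$ and $n-ux-j_0\sim q\zeta t$. By (15), (f) and independence,
$$\frac{G(\mathbf b)-2(n-ux)}{2(qt)^{1/3}}\Rightarrow(1-\zeta)^{1/3}\chi+(\rho\zeta)^{1/3}\chi_1'.$$
In case (ii) only $\hat G(j_0)$ fluctuates on the scale $\sqrt t$. Relation (1) completes the proof. ∎

In summary, the crossing flat–wedge model is a directed polymer on two planes glued along a line, and its phases are decided by whether the polymer binds to that line. When it is unbound, the slower interface fixes both the speed and the TW class. When it is bound, which happens on an open interval around $p=1/2$, Gaussian statistics come together with a reduced speed and a tilt. The Gaussian state without tilt suggested in [5] therefore does not occur. The proof that $\mu(1/2)>2$ uses only that the spine weights lie between 0 and $e$. Binding thus persists however fast the crossing site is updated, in line with the observation $r_c\to\infty$ in [5].

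We have not computed $p_c$, and the bound $0.01$ is not meant to be sharp. The data of [5] suggest that $p_c$ is close to $1/2$ and that the loss of speed is small. The value of $p_c$ and the order of the two transitions remain open.

---

[1] M. Kardar, G. Parisi and Y.-C. Zhang, Phys. Rev. Lett. **56**, 889 (1986).

[2] K. Johansson, Commun. Math. Phys. **209**, 437 (2000).

[3] M. Prähofer and H. Spohn, Phys. Rev. Lett. **84**, 4882 (2000).

[4] P. L. Ferrari and A. Occelli, *Universality of the GOE Tracy–Widom distribution for TASEP with arbitrary particle density*, arXiv:1704.01291.

[5] A. A. Saberi, H. Dashti-N. and J. Krug, *Competing universalities in Kardar–Parisi–Zhang growth models*, arXiv:1901.05716.

[6] J. Baik and E. M. Rains, Duke Math. J. **109**, 205 (2001).

[7] V. Ginsburg, *Pinning, diffusive fluctuations, and Gaussian limits for half-space directed polymer models*, arXiv:2312.11439.

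[8] D. Dauvergne and L. Zhang, *The directed landscape in half-space*, arXiv:2604.10020.

[9] R. Basu, V. Sidoravicius and A. Sly, *Last passage percolation with a defect line and the solution of the slow bond problem*, arXiv:1408.3464.

[10] R. Basu, S. Sarkar and A. Sly, *Invariant measures for TASEP with a slow bond*, arXiv:1704.07799.

[11] S. Sarkar, A. Sly and L. Zhang, *Infinite order phase transition in the slow bond TASEP*, arXiv:2109.04563.

[12] S. Ganguly, V. Ginsburg and Z. Himwich, *Temperature chaos in directed polymers*, arXiv:2607.18194.

[13] M. Ledoux and B. Rider, Electron. J. Probab. **15**, 1319 (2010).

[14] R. Basu, S. Ganguly and L. Zhang, *Temporal correlation in last passage percolation with flat initial condition via Brownian comparison*, arXiv:1912.04891.

[15] D. Dauvergne and B. Virág, *The scaling limit of the longest increasing subsequence*, arXiv:2104.08210.

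[16] D. Dauvergne, J. Ortmann and B. Virág, *The directed landscape*, arXiv:1812.00309.

[17] K. Johansson, Commun. Math. Phys. **242**, 277 (2003).

[18] D. Dauvergne, S. Sarkar and B. Virág, *Three-halves variation of geodesics in the directed landscape*, arXiv:2010.12994.

[19] M. Balázs, E. Cator and T. Seppäläinen, Electron. J. Probab. **11**, 1094 (2006).

[20] M. Aizenman and G. Grimmett, J. Stat. Phys. **63**, 817 (1991).

[21] R. Pemantle and Y. Peres, Ann. Probab. **23**, 105 (1995).

[22] P. Billingsley, *Convergence of Probability Measures* (Wiley, New York, 1968).

[23] I. Corwin, P. L. Ferrari and S. Péché, Ann. Inst. Henri Poincaré Probab. Stat. **48**, 134 (2012).
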